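\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\M{M^\bullet}
\def\A{A^\bullet}
\def\B{B^\bullet}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\bP{{\mathbf P}}
\def\bQ{{\mathbf Q}}
\def\bL{{\mathbf L}}
\def\bA{{\mathbf A}}
\def\DS{{\mathbf D}_S}
\def\cO{{\mathcal O}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cZ{{\mathcal Z}}
\def\m{{\mathfrak m}}
\def\gr{\operatorname{gr}}
\def\Sq{\operatorname{Sq}_S}
\def\Hom{\operatorname{Hom}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Coh{\operatorname{Coh}}
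\def\adeg{\operatorname{adeg}}
\def\rank{\operatorname{rank}}

\begin{document}
\title[A converse to R\"omer's theorem]
{A converse to R\"omer's theorem\\ on an exterior algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each linear strand of the minimal injective or projective resolution of a
graded module over an exterior algebra grows like a polynomial. R\"omer's
theorem, and Yanagawa's version of it for complexes over a polynomial ring,
compare the leading terms of some of these polynomials. We find further
equations and inequalities among them, and prove that the resulting list is
complete. Over an infinite field, every solution occurs, provided that its
multiplicity at each distinguished pair $(d,i)$ is at least an explicit number
$\theta(d)$. This bound is optimal for $d\ge 6$, and within one of optimal for
$d\le 5$.
\end{abstract}

\maketitle

\section*{Introduction}
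We begin with the results of R\"omer~\cite{R} and Yanagawa~\cite{Y} on which
this paper builds.

Let $K$ be a field, $S=K[x_1,\ldots,x_n]$ with its standard grading, and
$\gr S$ the category of finitely generated graded $S$-modules. Write
$\DS=R\Hom_S(-,S(-n)[n])$ for the duality on $D^b(\gr S)$. For a complex $\M$
in this category, put
$$d_i(\M)=\dim H^i(\M),\qquad T^j(\M)=H^{-j}(\DS(\M)),$$
where $\dim 0=-\infty$. Thus $T^j(\M)$ is the graded $K$-dual of the local
cohomology $H^j_\m(\M)$. A pair $(d,i)$ is called {\it distinguished} for $\M$
when $d=d_i(\M)\ge0$ and $j+d_j(\M)<i+d$ for every $j<i$.

\begin{thmA}[{Yanagawa, \cite[Theorem~1.2]{Y}}]
The map $(d,i)\mapsto(d,-d-i)$ is a bijection from the distinguished pairs of
$\M$ to those of $\DS(\M)$. For each distinguished pair $(d,i)$ of $\M$, the
modules $H^i(\M)$ and $T^{d+i}(\M)$ have the same multiplicity.
\end{thmA}

The BGG correspondence turns this into R\"omer's duality
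\cite[Theorem~3.8]{R} for modules over the exterior algebra. Together with work
of Aramova and Herzog~\cite{AH}, that duality yields the Alexander duality for
extremal Betti numbers of Bayer, Charalambous and Popescu~\cite{BCP}.

Theorem~A concerns the leading terms of a few of the Hilbert polynomials
$$P_i \text{ of } H^i(\M),\qquad Q_j \text{ of } T^j(\M).$$
We ask instead for {\it all} relations between the two families $\bP=(P_i)$
and $\bQ=(Q_j)$. We call $(\bP,\bQ)$ the {\it type} of $\M$.

Say that $P\in\QQ[t]$ is {\it effective} if $P(\ZZ)\subset\ZZ$ and $P(t)\ge0$
for $t\gg0$. For $P\neq0$, let $d(P)=\deg P+1$, and let $e(P)$ be the leading
coefficient of $P$ multiplied by $(\deg P)!$. Set $d(0)=-\infty$. Let
$\bP=(P_i)_{i\in\ZZ}$ and $\bQ=(Q_j)_{j\in\ZZ}$ be families of effective
polynomials, almost all zero. Attach to each $P_i\ne0$ the interval
$[i,i+d(P_i)]$, and to each $Q_j\neq0$ the interval $[j-d(Q_j),j]$. We call
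$(\bP,\bQ)$ {\it admissible} if the following two conditions hold.
\begin{itemize}
\item[(a)] The two families have the same maximal intervals under inclusion,
say $[a_1,b_1],\ldots,[a_r,b_r]$ with $a_1<\cdots<a_r$ (hence
$b_1<\cdots<b_r$), and $b_k-a_k\le n$ for all $k$.
\item[(b)] Put $a_{r+1}=\infty$. For $1\le k\le r$, let $c_k=b_k-a_{k+1}$ and
$$\Delta_k(t)=\sum_{j\le b_k}(-1)^{j-1}Q_j(-t)-\sum_{i<a_{k+1}}(-1)^iP_i(t).$$
If $c_k\le0$, then $\Delta_k=0$. If $c_k>0$, then $\deg\Delta_k\le c_k-1$, and
the coefficient of $t^{c_k-1}$ in $(-1)^{a_{k+1}}\Delta_k$ is nonnegative.
\end{itemize}
For the type of a complex, the maximal intervals correspond to the
distinguished pairs $(b_k-a_k,a_k)$ with positive first entry. Finally, let
$\theta(1)=1$ and
$$\theta(d)=\max\left\{d,\ \binom{d-2}{\lfloor (d-2)/2\rfloor}\right\}
\qquad(d\ge2).$$
The first values are $1,2,3,4,5,6,10,20,35$.

\begin{thmB}
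{\rm(1)} The type of every $\M\in D^b(\gr S)$ is admissible.

{\rm(2)} Let $K$ be infinite. An admissible pair with
$e(P_{a_k})\ge\theta(b_k-a_k)$ for all $k$ is the type of a complex. In
particular, if $(\bP,\bQ)$ is any admissible pair, then $(\nu\bP,\nu\bQ)$ is a
type for every integer $\nu\ge\theta(n)$.

{\rm(3)} For each $d$ with $6\le d\le n$, the bound $\theta(d)$ in {\rm(2)}
cannot be lowered. For $2\le d\le\min\{5,n\}$, it cannot be lowered by more
than one.
\end{thmB}

Part (1) comes from a statement on Hilbert series, Theorem~\ref{relations},
which contains the multiplicity formula of Theorem~A as a leading term. Its
proof is short. Most of our work goes into (2), which shows that no further
relation exists. The same classification holds for modules over the exterior
algebra (Corollary~\ref{exterior}). In \S3 we give a $\ZZ^n$-graded form of
Theorem~\ref{relations}, and obtain Alexander duality relations for Betti
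numbers which need not be extremal. We do not decide whether the best bound for
$2\le d\le5$ is $d$ or $d-1$. Also, (2) prescribes Hilbert polynomials only, so
it does not control cohomology of finite length.

If $\cF$ is the complex of sheaves on $\PP^{n-1}$ associated with $\M$, then
$P_i(t)=h^i(\cF(t))$ and $Q_j(t)=h^{j-1}(\cF(-t))$ for $t\gg0$. So a type
records the two ends of a cohomology table. Boij--S\"oderberg theory
\cite{ES1,ES2,EE} studies whole tables, up to scalars. We keep only the ends,
but treat arbitrary complexes and realize the data exactly.

Several ingredients of our construction are classical. Syzygies were used to
prescribe local cohomology by Evans and Griffith~\cite{EG}. Lowering the rank
with general sections goes back to Serre~\cite{Se} and Bruns~\cite{Br}, and
elementary transformations along divisors to Maruyama~\cite{Ma}. Our task is to
combine them so that an arbitrary class in $K_0$ is reached with no increase in
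rank.

\section{$\ZZ$-graded case}
Here $K$ is any field. Denote the Hilbert series of $M\in\gr S$ by $h(M;z)$.
If $c\ge0$ and $\dim M\le c$, then $(1-z)^ch(M;z)$ is a Laurent polynomial.
Its value $e_c(M)$ at $z=1$ is the multiplicity of $M$ if $\dim M=c$, and is
zero otherwise.

For a module $M$, we have $T^j(M)=0$ unless $0\le j\le\dim M$, and
$\dim T^j(M)\le j$; see \cite[\S3.5 and Theorem~8.1.1]{BH}. Put
$$\adeg_cM=e_c(T^c(M))\ge0.$$
By local duality, this is the $c$-dimensional part of the arithmetic degree of
Bayer and Mumford~\cite{BM}. It equals $e_c(M)$ when $\dim M=c$.

The truncations of a complex $\M$ give a finite filtration of $T^j(\M)$ whose
factors are subquotients of the modules $T^{j-i}(H^i(\M))$. Therefore
\begin{equation}\label{dim}
\dim T^j(\M)\le\max\{\,j-i\mid i\le j\le i+d_i(\M)\,\},
\end{equation}
where $\max\emptyset=-\infty$. We also have the familiar identity
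\begin{equation}\label{euler}
\sum_j(-1)^jh(T^j(\M);z^{-1})=\sum_i(-1)^ih(H^i(\M);z).
\end{equation}
Indeed, both sides are additive on triangles, and they agree for $\M=S(s)$.

\begin{thm}\label{relations}
Let $\M\in D^b(\gr S)$, and let $a,b$ be integers such that $i+d_i(\M)\le b$
for all $i<a$. Put $c=b-a$ and
$$\Delta_{a,b}(z)=\sum_{j\le b}(-1)^jh(T^j(\M);z^{-1})
-\sum_{i<a}(-1)^ih(H^i(\M);z).$$
If $c<0$, then $\Delta_{a,b}=0$. If $c\ge0$, then $(1-z)^c\Delta_{a,b}(z)$ is
a Laurent polynomial whose value at $z=1$ is $(-1)^a\adeg_cH^a(\M)$.
\end{thm}

\begin{proof}
(I) \ Let $\A=\tau_{<a}\M$ and $\B=\tau_{\ge a}\M$. By \eqref{dim} and the
hypothesis, $T^j(\A)=0$ for $j>b$. So the triangle $\A\to\M\to\B$ gives an
exact sequence
$$0\to T^b(\B)\to T^b(\M)\to T^b(\A)\to T^{b-1}(\B)\to\cdots.$$
Take the alternating sum of the Hilbert series, and apply \eqref{euler} to
$\A$. We obtain
\begin{equation}\label{key}
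\Delta_{a,b}(z)=\sum_{j\le b}(-1)^jh(T^j(\B);z^{-1}).
\end{equation}

(II) \ By \eqref{dim}, $T^j(\B)$ vanishes for $j<a$ and has dimension at most
$j-a$ for $j\ge a$. This settles the case $c<0$. For $c\ge0$, it shows that
$(1-z)^c\Delta_{a,b}$ is a Laurent polynomial with value
$(-1)^{b+c}e_c(T^b(\B))$ at $z=1$. In the exact sequence
\begin{equation}\label{edge}
T^b(\tau_{>a}\M)\to T^b(\B)\to T^c(H^a(\M))\to T^{b-1}(\tau_{>a}\M),
\end{equation}
the outer terms have dimension less than $c$, again by \eqref{dim}. Hence
$e_c(T^b(\B))=\adeg_cH^a(\M)$.
\end{proof}

\begin{rem}\label{recover}
Let us recover Theorem~A. By \eqref{dim}, each interval $[j-\dim T^j(\M),j]$
with $T^j(\M)\ne0$ lies in an interval $[i,i+d_i(\M)]$. Applying \eqref{dim} to
$\DS(\M)$ gives the converse. So the two systems have the same maximal
intervals, which is the first assertion.

If $(d,a)$ is distinguished and $b=a+d$, then Theorem~\ref{relations} applies
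to both $(a,b)$ and $(a,b-1)$. Now
$\Delta_{a,b}-\Delta_{a,b-1}=(-1)^bh(T^b(\M);z^{-1})$. Multiplying by $(1-z)^d$
and setting $z=1$ gives $e_d(H^a(\M))=e_d(T^b(\M))$.
\end{rem}

\begin{cor}\label{necessary}
The type of every $\M\in D^b(\gr S)$ is admissible.
\end{cor}

\begin{proof}
The intervals of the type are those intervals in Remark~\ref{recover} which
have positive length. This gives (a).

For $f\in\ZZ[z^{\pm1},(1-z)^{-1}]$, let $\langle f\rangle(t)$ be the polynomial
which, for $t\gg0$, gives the coefficient of $z^t$ in the expansion of $f$ at
$0$. Testing on $f=z^s/(1-z)^c$ shows that
$\langle f(z^{-1})\rangle(t)=-\langle f\rangle(-t)$.

Fix $k$, and put $b=b_k$ and $a=\min\{a_{k+1},b_k\}$. If $i<a_{k+1}$ and
$P_i\ne0$, then the interval of $P_i$ lies in some $[a_l,b_l]$ with $l\le k$.
Hence $i+d_i(\M)\le b$, and in particular $i<a$. If $i<a$ and $P_i=0$, then
$i+d_i(\M)\le i<b$. So Theorem~\ref{relations} applies to $(a,b)$, and
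$\langle\Delta_{a,b}\rangle=\Delta_k$. If $c_k\le0$, then $a=b$, so
$\Delta_{a,b}$ is a Laurent polynomial and $\Delta_k=0$. If $c_k>0$, then
$\deg\Delta_k\le c_k-1$, and the coefficient of $t^{c_k-1}$ is
$(-1)^a\adeg_{c_k}H^a(\M)/(c_k-1)!$.
\end{proof}

For example, suppose that $\M$ has two nonzero cohomology modules, $H^0$ of
dimension $3$ and $H^2$ of dimension $2$. Theorem~A says that the coefficient
of $t^2$ in $Q_1(-t)-Q_2(-t)+Q_3(-t)-P_0(t)$ vanishes. By
Corollary~\ref{necessary}, this polynomial is a nonnegative constant.

\section{Realization}
Assume that $K$ is infinite, and let $X=\PP^m$ with $m\ge1$. We argue over the
algebraic closure of $K$, and ``point'' means closed point. Every general
choice below is made in an affine space defined over $K$, so the complexes we
construct can be defined over $K$.

Let $\cC$ be a bounded complex of vector bundles on $X$, with termwise dual
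$\cC^*$. Put $\cZ(\cC)=\ker(\cC^0\to\cC^1)$. Local sections of $\cZ(\cC)$ and
$\cZ(\cC^*)$ are chain maps $\cO\to\cC$ and $\cC\to\cO$, respectively. For a
point $x$, composition gives a pairing
$$\cZ(\cC)_x\times\cZ(\cC^*)_x\to\cO_x\to k(x).$$
Let $U_x(\cC)$ be the quotient of $\cZ(\cC)_x$ by the left kernel of this
pairing, and let $f_x(\cC)$ be its dimension over $k(x)$. This number depends
only on the complex $\cC_x$ and is additive on direct sums. Moreover,
$f_x(\cO)=1$ and $f_x(\cC^*)=f_x(\cC)$.

A chain map $\sigma=(\sigma_l):\bigoplus_{l=1}^N\cO(-t_l)\to\cC$ is {\it split
at $x$} if some chain map is a left inverse of $\sigma$ near $x$.
Equivalently, the $\sigma_l$ are linearly independent in $U_x(\cC)$. A chain
map $\cC\to\cO(s)$ is split at $x$ if its dual is.

Suppose that $\sigma$ is split everywhere. Then $\cC'=\operatorname{coker}
\sigma$ is a complex of vector bundles, and locally $\cC\cong\cC'\oplus\cO^N$.
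Hence $f_x(\cC')=f_x(\cC)-N$, and the natural maps give
\begin{equation}\label{same}
\cH^i(\cC')\cong\cH^i(\cC),\qquad \cH^i(\cC'^*)\cong\cH^i(\cC^*)\qquad(i\ne0).
\end{equation}
By duality, \eqref{same} also holds for the kernel $\cC'$ of an everywhere
split map $\cC\to\cO(s)$.

The next lemma is Serre's dimension count, adapted to complexes.

\begin{lem}\label{general}
Let $\cK\subset\cZ(\cC)$ be a coherent subsheaf such that
$\cK(t_1),\ldots,\cK(t_N)$ are globally generated. Let $Y\subset X$ be locally
closed. Assume that, for every $x\in Y$, the image of $\cK_x$ in $U_x(\cC)$ has
dimension at least $\dim Y+N$. Then general sections
$\sigma_l\in H^0(\cK(t_l))$ define a map which is split at every point of $Y$.
\end{lem}

\begin{proof}
Let $V=\prod_lH^0(\cK(t_l))$, and let $\Gamma\subset Y\times V$ consist of the
pairs $(x,\sigma)$ with $\sigma$ not split at $x$. Pairing the $\sigma_l$ with
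finitely many sections which generate a twist of $\cZ(\cC^*)$ gives a matrix of
forms. The set $\Gamma$ is the locus where this matrix has rank less than $N$,
so it is closed.

Fix $x\in Y$, and let $U$ be the image of $\cK_x$ in $U_x(\cC)$. The linear map
$V\to U^N$ is onto, and the dependent $N$-tuples have codimension
$\dim U-N+1>\dim Y$ in $U^N$. Therefore $\dim\Gamma<\dim V$.
\end{proof}

\begin{lem}\label{numerical}
{\rm(1)} Every effective polynomial $p$ is a finite sum of polynomials
$\binom{t+s+k}{k}$ with $s\in\ZZ$ and $0\le k\le\deg p$.

{\rm(2)} Let $\eta\in\ZZ[u^{\pm1}]$ and $s\in\ZZ$. Then $\eta$ is congruent
modulo $(1-u)^m$ to a finite sum $\sum_{t\ge s}\varepsilon_tu^t$ with all
$\varepsilon_t\in\{0,1,-1\}$.
\end{lem}

\begin{proof}
(1) This is clear for constants. If $\deg p=k>0$, then
$p-e(p)\binom{t+s+k}{k}$ is effective of degree $k-1$ for $s\ll0$, and we use
induction.

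(2) We treat $\eta\in(1-u)^c\ZZ[u^{\pm1}]$ by descending induction on $c$, the
case $c=m$ being trivial. Let $c<m$. For $k=2,3$, the polynomial
$g_k=\prod_{i=0}^{c-1}(1-u^{k^i})$ has its coefficients in $\{0,\pm1\}$, and
$$u^tg_k\equiv k^{c(c-1)/2}(1-u)^c\pmod{(1-u)^{c+1}}\qquad(t\in\ZZ).$$
The two integers $k^{c(c-1)/2}$ are coprime. So $\eta$ is congruent modulo
$(1-u)^{c+1}$ to a sum $g$ of terms $\pm u^tg_k$. We may take these terms to
have $t\ge s$ and pairwise disjoint supports. Now apply the induction
hypothesis to $\eta-g$, with $s$ replaced by an integer larger than $s$ and
$\deg g$.
\end{proof}

Recall that $K_0(X)=\ZZ[u^{\pm1}]/(1-u)^{m+1}$ with $u=[\cO(-1)]$. Taking
Hilbert polynomials identifies this group with the integer-valued polynomials
of degree at most $m$.

\begin{prop}\label{core}
Let $p_i,q_i$ $(1\le i\le m)$ be effective polynomials of degree at most
$m-i$, and put $p_i=q_i=0$ for $i<0$ and $i>m$. Let $\xi\in K_0(X)$ have rank
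$e\ge\theta(m+1)$. Then there is a bounded complex $\cC$ of vector bundles with
$[\cC]=\xi$ such that, for all $i\ne0$, the Hilbert polynomials of $\cH^i(\cC)$
and $\cH^i(\cC^*)$ are $p_i$ and $q_i$.
\end{prop}

\begin{proof}
(I) \ We first ignore the class $\xi$. Let $L\subset X$ be a linear subspace
of codimension $c\le m$, and let $1\le i\le c$. Cut off the Koszul resolution
$\cF_\bullet$ of $\cO_L(s)$ to get
$$\cG=[\,\cF_i\to\cdots\to\cF_0\,],\qquad\text{placed in degrees }0,\ldots,i.$$
Outside degree $0$, the only cohomology of $\cG$ is $\cH^i(\cG)=\cO_L(s)$.
Since $i\le c$, the complex $\cG^*$ has no cohomology outside degree $0$. The
class of $\cG$ has rank $\binom{c-1}{i}$. At a point $x\notin L$ the Koszul
complex is split exact, so $f_x(\cG)=\binom{c-1}{i}$.

By Lemma~\ref{numerical}~(1), each $p_i$ and each $q_i$ is a sum of Hilbert
polynomials of sheaves $\cO_L(s)$ with $L$ of codimension at least $i$. Take
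one complex $\cG$ for each summand of $p_i$, and one complex $\cG^*$ for each
summand of $q_i$. Call the resulting complexes $\cG_\lambda$. Let $L_\lambda$
be the corresponding subspace, $c_\lambda$ its codimension, and $w_\lambda$ the
rank of $[\cG_\lambda]$. We choose all the $L_\lambda$ in general position.
Then
$$\cC_0=\cO^e\oplus\bigoplus_\lambda\cG_\lambda$$
and its dual have the required Hilbert polynomials in all degrees $i\ne0$. The
rank of $[\cC_0]$ is $e+w$, where $w=\sum_\lambda w_\lambda$.

\smallskip

(II) \ For a set $I$ of indices, let $X_I$ be the set of points $x$ with
$\{\lambda\mid x\in L_\lambda\}=I$, and put
$w_I=\sum_{\lambda\in I}w_\lambda$. We consider only nonempty $X_I$. Then
$\dim X_I=m-c$, where $c=\sum_{\lambda\in I}c_\lambda\le m$. We claim that
\begin{equation}\label{room}
e-w_I\ge0,\qquad\text{and}\qquad
e-w_I\ge\dim X_I+1\ \text{ if }\dim X_I>0.
\end{equation}

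Let $\gamma(k)=\max\{k,\binom{k-1}{\lfloor(k-1)/2\rfloor}\}$ for $k\ge1$, and
$\gamma(0)=0$. We have $\gamma(k)=k$ for $k\le4$, $\gamma(5)=6$, and
$\gamma(k+1)\ge\frac32\gamma(k)$ for $k\ge5$. Thus $\gamma(k)/k$ is
nondecreasing, so $\gamma$ is superadditive. Since
$w_\lambda\le\gamma(c_\lambda)$, we get $w_I\le\gamma(c)\le\gamma(m)\le e$.
Now let $c<m$. If $c\le4$, then $\gamma(c)+(m-c)+1=m+1\le e$. If $c\ge5$, then
$$\gamma(c)+(m-c)+1\le\gamma(c)+3(m-c)\le\gamma(m)\le e.$$
This proves \eqref{room}.

For $x\in X_I$, we have $f_x(\cC_0)\ge e+w-w_I\ge\dim X_I+w$. By
Lemma~\ref{general}, for $s_0\gg0$ a general chain map $\cO(-s_0)^w\to\cC_0$ is
split everywhere. Its cokernel $\cC_1$ has rank $e$ and satisfies
\begin{equation}\label{free}
f_x(\cC_1)\ge e-w_I\qquad(x\in X_I).
\end{equation}

\smallskip

(III) \ It remains to correct the class. Let $\Sigma$ be the finite union of
the zero-dimensional $X_I$. By \eqref{room}, \eqref{free} and
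Lemma~\ref{general} applied to $\cC_1^*$, there are $s_1>0$ and a chain map
$\phi:\cC_1\to\cO(s_1)$ which is split outside $\Sigma$. Put
$$\cK=\ker(\phi:\cZ(\cC_1)\to\cO(s_1)).$$
For $x\notin\Sigma$, the module $\cZ(\cC_1)_x/\cK_x$ is cyclic, so the image of
$\cK_x$ in $U_x(\cC_1)$ has codimension at most one. Therefore
\begin{equation}\label{kernel}
\text{this image has dimension at least }\dim X_I\qquad
(x\in X_I,\ \dim X_I>0).
\end{equation}
Fix $s_2>0$ such that $\cK(t)$ is globally generated for all $t\ge s_2$.

Since $\xi$ and $[\cC_1]$ have the same rank, $\xi=[\cC_1]+(1-u)\eta$ for some
$\eta\in\ZZ[u^{\pm1}]$. By Lemma~\ref{numerical}~(2), there are $s>s_2$ and
$\varepsilon_t\in\{0,\pm1\}$ with
$$\eta+\sum_{t=-s_1}^{s_2-1}u^t\equiv\sum_{t=s_2}^{s-1}\varepsilon_tu^t
\pmod{(1-u)^m}.$$
Let $t_1,\ldots,t_N$ be a list in which each $t$ with $s_2\le t<s$ occurs
$1+\varepsilon_t$ times. Then
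$\eta\equiv\sum_lu^{t_l}-\sum_{t=-s_1}^{s-1}u^t$, and so
\begin{equation}\label{class}
\xi=[\cC_1]+\sum_{l=1}^N(u^{t_l}-u^{t_l+1})+u^s-u^{-s_1}.
\end{equation}

\smallskip

(IV) \ Choose a form $g$ of degree $s+s_1$ with no zero on $\Sigma$. Choose
general linear forms $h_1,\ldots,h_N$, and then general sections
$\sigma_l\in H^0(\cK(t_l+1))$. Consider the chain maps
$$\bigoplus_l\cO(-t_l-1)\overset{\iota}{\longrightarrow}
\cC_1\oplus\bigoplus_l\cO(-t_l)\oplus\cO(-s)
\overset{\pi}{\longrightarrow}\cO(s_1)$$
given by $\iota=((\sigma_l),\operatorname{diag}(h_l),0)$ and $\pi=(\phi,0,g)$.
We have $\pi\iota=0$, because the $\sigma_l$ are sections of twists of $\cK$.
The map $\pi$ is split everywhere: use $\phi$ outside $\Sigma$, and $g$ on
$\Sigma$.

We show that $\iota$ is split everywhere. For $J\subset\{1,\ldots,N\}$, let
$Y_{I,J}$ be the set of $x\in X_I$ with $\{l\mid h_l(x)=0\}=J$. At a point of
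$Y_{I,J}$, the map $\iota$ is split if and only if the $\sigma_l$ with $l\in J$
are linearly independent in $U_x(\cC_1)$. So we may assume that $J$ and
$Y_{I,J}$ are nonempty. As the $h_l$ are general,
$\dim Y_{I,J}+|J|\le\dim X_I$. In particular, $\dim X_I>0$. By \eqref{kernel},
Lemma~\ref{general} applies to $Y_{I,J}$ and $(\sigma_l)_{l\in J}$. There are
only finitely many pairs $(I,J)$, so $\iota$ is split everywhere.

A local left inverse of $\iota$ restricts to $\ker\pi$, so $\iota$ is also
split as a map into $\ker\pi$. Put $\cC=\ker\pi/\operatorname{im}\iota$. By
\eqref{same}, the cohomology sheaves of $\cC$ and $\cC^*$ in nonzero degrees
are those of $\cC_0$ and $\cC_0^*$. By \eqref{class}, $[\cC]=\xi$.
\end{proof}

If $d\le n$ and $S'=S/(x_{d+1},\ldots,x_n)$, then $\DS$ restricts to
$\mathbf D_{S'}$. So a complex over $S'$ has the same type over $S'$ and over
$S$. If $n=d=m+1$ and $\cC$ represents the sheafification of $\M$, then
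\begin{equation}\label{sheaf}
\widetilde{H^i(\M)}\cong\cH^i(\cC),\qquad
\widetilde{T^j(\M)}\cong\cH^{d-j}(\cC^*)(-d).
\end{equation}

\begin{thm}\label{realize}
An admissible pair $(\bP,\bQ)$ with $e(P_{a_k})\ge\theta(b_k-a_k)$ for all $k$
is the type of some $\M\in D^b(\gr S)$.
\end{thm}

\begin{proof}
(I) \ The case $r=0$ is trivial. Assume $r=1$. After a shift, the maximal
interval is $[0,d]$, and we may suppose that $n=d$. Condition (b) reads
\begin{equation}\label{one}
\sum_j(-1)^{j-1}Q_j(-t)=\sum_i(-1)^iP_i(t).
\end{equation}
If $d=1$, then $P_0=Q_1$ is a constant, and a free module has this type.

Let $m=d-1\ge1$. For $1\le i\le m$, put $p_i=P_i$ and $q_i(t)=Q_{d-i}(t+d)$.
All intervals lie in $[0,d]$, so these polynomials have degree at most $m-i$.
For the same reason, $P_i=Q_{d-i}=0$ for $i<0$ and for $i>m$. Let $\xi$ be the
class with Hilbert polynomial $\sum_i(-1)^iP_i$. Its rank is $e(P_0)$. Take
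$\cC$ as in Proposition~\ref{core}, and define $\M$ termwise by
$M^i=\bigoplus_{t\ge0}H^0(X,\cC^i(t))$.

By \eqref{sheaf}, $\M$ has the required $P_i$ for $i\ne0$ and the required
$Q_j$ for $j\ne d$. It has the required $P_0$ because $[\cC]=\xi$. Finally,
\eqref{one} holds both for $(\bP,\bQ)$ and, by \eqref{euler}, for the type of
$\M$. So $\M$ has the required $Q_d$.

\smallskip

(II) \ Let $r>1$. For $1\le k<r$, we claim that there are effective
polynomials $A_k,B_k$ with $d(A_k),d(B_k)\le c_k$ and
\begin{equation}\label{split}
\Delta_k(t)=(-1)^{a_{k+1}}A_k(t)+(-1)^{b_k-1}B_k(-t).
\end{equation}
If $c_k\le0$, take $A_k=B_k=0$. If $c_k=1$, take
$A_k=(-1)^{a_{k+1}}\Delta_k$ and $B_k=0$. If $c_k\ge2$, take
$$B_k=\nu t^{c_k-2},\qquad A_k=(-1)^{a_{k+1}}\Delta_k+\nu t^{c_k-2}$$
with an integer $\nu\gg0$. In each case $A_k$ is effective by the sign
condition in (b), and \eqref{split} holds.

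Set $A_0=B_0=A_r=B_r=0$ and $b_0=-\infty$. For $1\le k\le r$, define
$(\bP^k,\bQ^k)$ by
$$P^k_i=\begin{cases}P_i-A_{k-1}&i=a_k,\\ P_i&a_k<i<a_{k+1},\\
A_k&i=a_{k+1},\end{cases}\qquad
Q^k_j=\begin{cases}B_{k-1}&j=b_{k-1},\\ Q_j&b_{k-1}<j<b_k,\\
Q_j-B_k&j=b_k,\end{cases}$$
all other entries being zero. These $r$ pairs add up to $(\bP,\bQ)$.

Both $c_{k-1}$ and $c_k$ are smaller than $b_k-a_k$. So $P^k_{a_k}$ and
$Q^k_{b_k}$ have the same leading terms as $P_{a_k}$ and $Q_{b_k}$, and all
entries are effective. Next, every interval of $(\bP^k,\bQ^k)$ lies in
$[a_k,b_k]$. For $A_k$ and $B_{k-1}$, this follows from their degree bounds.
For $a_k<i<a_{k+1}$, it holds because the interval of $P_i$ lies in some
$[a_l,b_l]$ with $l\le k$. The case $b_{k-1}<j<b_k$ is symmetric.

Let $\delta_k$ be the left side minus the right side of \eqref{one} for
$(\bP^k,\bQ^k)$. For $k<r$, \eqref{split} gives
$$\delta_1+\cdots+\delta_k=\Delta_k(t)-(-1)^{b_k-1}B_k(-t)
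-(-1)^{a_{k+1}}A_k(t)=0,$$
and $\delta_1+\cdots+\delta_r=\Delta_r=0$. Hence every $\delta_k$ vanishes.
Thus $(\bP^k,\bQ^k)$ is admissible, with the single maximal interval
$[a_k,b_k]$ and with $e(P^k_{a_k})=e(P_{a_k})$. By (I), it is the type of a
complex. The direct sum of these $r$ complexes has type $(\bP,\bQ)$.
\end{proof}

Since $\theta$ is nondecreasing, Theorem~B~(2) follows. The next result gives
Theorem~B~(3), and it holds over any field.

\begin{prop}\label{sharp}
Let $2\le d\le n$. Assume that $1\le e\le d-2$, or that $d\ge6$ and
$1\le e<\theta(d)$. Then some admissible pair with the single maximal interval
$[0,d]$ and with $e(P_0)=e$ is not the type of any complex.
\end{prop}

\begin{proof}
Put $m=d-1$. In the first case, take $P_0=e\binom{t+m}{m}+1$. In the second,
take $P_0=e\binom{t+m}{m}$ and $Q_{d-i}=1$, where
$i=\lfloor(m-1)/2\rfloor\ge1$. In both cases, determine $Q_d$ by \eqref{one},
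and let all other entries be zero. The resulting pair is admissible.

Suppose that it is the type of $\M$. We may assume that $K$ is algebraically
closed. Choose $d$ independent linear forms such that all $H^l(\M)$ are finite
over the subring they generate. Restriction to this subring changes neither the
cohomology nor the local cohomology of $\M$, so we may assume that $n=d$. By
\eqref{sheaf}, $\M$ then defines a coherent sheaf $\cF$ of rank $e$ on $\PP^m$.

In the first case, $\mathcal{E}xt^l(\cF,\cO)=0$ for all $l>0$, so $\cF$ is
locally free. Its class is $e[\cO]+[k(x)]$ for a point $x$, whence
$c_m(\cF)=(-1)^{m-1}(m-1)!\ne0$. This is impossible, because $e<m$.

In the second case, $\mathcal{E}xt^i(\cF,\cO)\cong k(x)$ for a point $x$, and
$\mathcal{E}xt^l(\cF,\cO)=0$ for the other $l>0$. So the minimal free
resolution $F_\bullet$ of $\cF_x$ has length $i$, and
$$F_0^*\to F_1^*\to\cdots\to F_i^*\to k(x)\to0$$
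is exact. The matrices of $F_\bullet$ have their entries in the maximal ideal.
Comparison with the Koszul resolution of $k(x)$ therefore gives
$\rank F_l=\binom{m}{i-l}$ for $1\le l\le i$, and $\rank F_0\ge\binom mi$.
Hence
$$e\ge\sum_{l=0}^i(-1)^l\binom m{i-l}=\binom{m-1}{i}=\theta(d),$$
which is a contradiction.
\end{proof}

\begin{rem}
When all $p_i$ and $q_i$ vanish, Proposition~\ref{core} says that every class
of rank greater than $m$ in $K_0(\PP^m)$ is the class of a vector bundle. In
the other direction, a description of all types, with no bound on the
multiplicities, would include a list of the Chern classes of rank two bundles
on $\PP^m$. See \cite{Sc} for this classical problem.
\end{rem}

We now pass to the exterior algebra $E=K\langle y_1,\ldots,y_n\rangle$, with
$\deg y_i=-1$. For $N\in\gr E$, put $N^*=\Hom_E(N,E)$. We need three facts
about the BGG functor $\bL:D^b(\gr E)\to D^b(\gr S)$.
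\begin{itemize}
\item $H^i(\bL(N))_t\cong\Ext_E^{t+i}(K,N)_t$, by \cite[Theorem~3.7]{EFS}.
\item $\DS(\bL(N))\cong\bL(N^*)(-2n)[2n]$, by \cite[Proposition~1.5]{Y}.
\item Every object of $D^b(\Coh\PP^{n-1})$ is isomorphic to the sheafification
of $\bL(N)$ for some module $N$, by \cite{BGG}; see also
\cite[Remark~1.10]{Y}.
\end{itemize}
By the first two facts, the type of $\bL(N)$ is given for $t\gg0$ by
\begin{align*}
P_i(t)&=\dim_K\Ext_E^{t+i}(K,N)_t,\\
Q_j(t)&=\dim_K\Ext_E^{t-j}(K,N^*)_{t-2n}=\dim_K\Tor^E_{t-j}(K,N)_{n-t}.
\end{align*}
So it describes the growth of all linear strands of the minimal injective and
projective resolutions of $N$. We call it the type of $N$.

\begin{cor}[cf. {\cite[Theorem~3.8]{R}}]\label{exterior}
Theorem~B remains true if complexes in $D^b(\gr S)$ are replaced by modules in
$\gr E$.
\end{cor}

\begin{proof}
The type of a complex depends only on its sheafification. By the third fact,
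modules over $E$ and complexes over $S$ therefore have the same set of types.
\end{proof}

\section{Squarefree case}
Let $K$ be any field again, and give $S$ its $\ZZ^n$-grading. Subsets of
$\{1,\ldots,n\}$ are identified with their indicator vectors. We write $\Sq$
for the category of squarefree modules of \cite{Y0}, and $\bA$ for the
Alexander duality functor on $D^b(\Sq)$; see \cite[\S2]{Y}.

Put $S_G=S/(x_l\mid l\notin G)$. Every $M\in\Sq$ has a finite filtration whose
factors are the modules $S_G(-G)$, each occurring $\dim_KM_G$ times \cite{Y0}.
Moreover, $\DS(S_G(-G))\cong S_G[\,|G|\,]$. The degree $F$ part of $S_G$ is $K$
if $F\subset G$, and is zero otherwise. So for $\M\in D^b(\Sq)$, the following
statements take the place of \eqref{dim} and \eqref{euler}:
\begin{align}
\dim_KT^j(\M)_F&\le\sum_{G\supset F}\dim_KH^{j-|G|}(\M)_G,\label{sqdim}\\
\sum_j(-1)^j\dim_KT^j(\M)_F&=\sum_i\sum_{G\supset F}(-1)^{i+|G|}
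\dim_KH^i(\M)_G.\label{sqeuler}
\end{align}

\begin{thm}\label{squarefree}
Let $\M\in D^b(\Sq)$, $F\subset\{1,\ldots,n\}$ and $a,b\in\ZZ$. Assume that
$H^i(\M)_G=0$ whenever $G\supset F$, $i<a$ and $i+|G|>b$. Put
$$\delta_{a,b}=\sum_{j\le b}(-1)^j\dim_KT^j(\M)_F
-\sum_{i<a}\sum_{G\supset F}(-1)^{i+|G|}\dim_KH^i(\M)_G.$$
If $|F|>b-a$, then $\delta_{a,b}=0$. If $|F|=b-a$, then
$$(-1)^b\delta_{a,b}=\dim_KT^{|F|}(H^a(\M))_F\le\dim_KH^a(\M)_F.$$
\end{thm}

\begin{proof}
Let $\A=\tau_{<a}\M$ and $\B=\tau_{\ge a}\M$. By \eqref{sqdim},
$T^j(\A)_F=0$ for $j>b$. Step (I) of the proof of Theorem~\ref{relations},
taken in degree $F$ and using \eqref{sqeuler}, gives
$$\delta_{a,b}=\sum_{j\le b}(-1)^j\dim_KT^j(\B)_F.$$
By \eqref{sqdim}, $T^j(\B)_F=0$ for $j<a+|F|$. This proves the first claim. If
$|F|=b-a$, only the term $j=b$ remains, and the outer terms of \eqref{edge}
vanish in degree $F$. This gives the equality. The inequality is \eqref{sqdim}
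for the module $H^a(\M)$.
\end{proof}

Suppose that $(F,a)$ is a distinguished pair, so that $H^i(\M)_G=0$ for all
$(i,G)\ne(a,F)$ with $i\le a$, $G\supset F$ and $i+|G|\ge a+|F|$. Put
$b=a+|F|$. Comparing $\delta_{a,b}$ with $\delta_{a,b-1}$ gives
$\dim_KT^b(\M)_F=\dim_KH^a(\M)_F$, which is the equality in
\cite[Theorem~2.4]{Y}.

Finally, we restate Theorem~\ref{squarefree} in terms of the Betti numbers
$\beta_{p,G}(\M)=\dim_K\Tor_p^S(K,\M)_G$.

\begin{cor}[cf. {\cite[Theorem~2.8]{BCP}, \cite[Corollary~2.9]{Y}}]
Let $\M\in D^b(\Sq)$, $F\subset\{1,\ldots,n\}$ and $b,s\in\ZZ$. Assume that
$\beta_{p,G}(\M)=0$ whenever $G\supset F$, $p>b$ and $|G|-p>s$. Put
$$\delta=\sum_{q\ge|F|-b}(-1)^{|F|-q}\beta_{q,F}(\bA(\M))
-\sum_{G\supset F}\ \sum_{p<|G|-s}(-1)^p\beta_{p,G}(\M).$$
Then $\delta=0$ if $|F|>b+s$, and $0\le(-1)^b\delta\le\beta_{b,F}(\M)$ if
$|F|=b+s$.
\end{cor}

\begin{proof}
In the notation of \cite[\S2]{Y}, put
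$C^\bullet(\M)=\mathcal L\circ\mathbf D_E\circ\mathcal E(\M)[n]$. The formula
in the proof of \cite[Proposition~2.8]{Y} says that
$$\dim_KH^i(C^\bullet(\M))_G=\beta_{i+|G|,G}(\M).$$
The $\ZZ^n$-graded form of \cite[Proposition~1.5]{Y} gives
$\DS(C^\bullet(\M))\cong C^\bullet(\bA(\M))$. Hence
$\dim_KT^j(C^\bullet(\M))_F=\beta_{|F|-j,F}(\bA(\M))$. Now apply
Theorem~\ref{squarefree} to $C^\bullet(\M)$ with $a=-s$.
\end{proof}

We make no claim that these $\ZZ^n$-graded relations are complete.

\begin{thebibliography}{99}
\bibitem{AH} A. Aramova and J. Herzog, Almost regular sequences and Betti
numbers, Amer. J. Math. {\bf 122} (2000), 689--719.

\bibitem{BCP} D. Bayer, H. Charalambous and S. Popescu, Extremal Betti numbers
and applications to monomial ideals, J. Algebra {\bf 221} (1999), 497--512.

\bibitem{BM} D. Bayer and D. Mumford, What can be computed in algebraic
geometry?, in ``Computational algebraic geometry and commutative algebra'',
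Cambridge University Press, 1993, pp. 1--48.

\bibitem{BGG} I. N. Bernstein, I. M. Gel'fand and S. I. Gel'fand, Algebraic
bundles over $\PP^n$ and problems of linear algebra, Funct. Anal. Appl.
{\bf 12} (1978), 212--214.

\bibitem{Br} W. Bruns, ``Jede'' endliche freie Aufl\"osung ist freie
Aufl\"osung eines von drei Elementen erzeugten Ideals, J. Algebra {\bf 39}
(1976), 429--439.

\bibitem{BH} W. Bruns and J. Herzog, Cohen--Macaulay rings, revised edition,
Cambridge University Press, 1998.

\bibitem{EE} D. Eisenbud and D. Erman, Categorified duality in
Boij--S\"oderberg theory and invariants of free complexes, J. Eur. Math. Soc.
{\bf 19} (2017), 2657--2695.

\bibitem{EFS} D. Eisenbud, G. Fl\o ystad and F.-O. Schreyer, Sheaf cohomology
and free resolutions over exterior algebras, Trans. Amer. Math. Soc. {\bf 355}
(2003), 4397--4426.

\bibitem{ES1} D. Eisenbud and F.-O. Schreyer, Betti numbers of graded modules
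and cohomology of vector bundles, J. Amer. Math. Soc. {\bf 22} (2009),
859--888.

\bibitem{ES2} D. Eisenbud and F.-O. Schreyer, Cohomology of coherent sheaves
and series of supernatural bundles, J. Eur. Math. Soc. {\bf 12} (2010),
703--722.

\bibitem{EG} E. G. Evans and P. Griffith, Local cohomology modules for normal
domains, J. London Math. Soc. (2) {\bf 19} (1979), 277--284.

\bibitem{Ma} M. Maruyama, On a family of algebraic vector bundles, in ``Number
theory, algebraic geometry and commutative algebra'', Kinokuniya, 1973,
pp. 95--146.

\bibitem{R} T. R\"omer, Generalized Alexander duality and applications, Osaka
J. Math. {\bf 38} (2001), 469--485.

\bibitem{Sc} M. Schneider, Holomorphic vector bundles on $\PP_n$, S\'eminaire
Bourbaki 1978/79, expos\'e 530, 80--102.

\bibitem{Se} J.-P. Serre, Modules projectifs et espaces fibr\'es \`a fibre
vectorielle, S\'eminaire Dubreil 1957/58, expos\'e 23.

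\bibitem{Y0} K. Yanagawa, Alexander duality for Stanley--Reisner rings and
squarefree $\mathbb N^n$-graded modules, J. Algebra {\bf 225} (2000), 630--645.

\bibitem{Y} K. Yanagawa, BGG correspondence and R\"omer's theorem on an
exterior algebra, arXiv:math/0402406.
\end{thebibliography}
\end{document}
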